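# Parabolic minimal graphs and harmonic diffeomorphisms onto complete surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be a complete Riemannian surface of finite topology. Suppose that on each end the curvature is bounded below or has integrable positive part. We construct an entire minimal graph in $M\times\mathbb R$ that is conformally a closed surface with finitely many punctures. In particular every Hadamard surface, and every complete plane with curvature bounded below, is the image of $\mathbb C$ under a harmonic diffeomorphism. This answers a question of Gálvez and Rosenberg. Examples show that neither curvature hypothesis can be relaxed to a growth condition, and that finite topology cannot be dropped, even in curvature $-1$.

## 1. Introduction

A theorem of E. Heinz from 1952 says that no harmonic diffeomorphism maps the disk onto the euclidean plane [He]. R. Schoen conjectured that none maps $\mathbb C$ onto the hyperbolic plane $\mathbb H$ [S], [S-Y]. P. Collin and H. Rosenberg disproved this [C-R]. They found an entire minimal graph in $\mathbb H\times\mathbb R$ of conformal type $\mathbb C$, and the projection of a minimal graph to its base is harmonic.

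J. Gálvez and H. Rosenberg extended the construction to Hadamard surfaces of curvature $K\le -c<0$, and asked whether $K<0$ is enough [G-R]. L. Mazet, M. Rodríguez and H. Rosenberg extended it to surfaces of finite topology and infinite area with $K=-1$ [M-R-R2]. All three papers solve Jenkins–Serrin problems on ideal polygons, using the geometry at infinity that negative curvature provides.

We will construct a parabolic entire minimal graph over every complete surface of finite topology, each of whose ends $E$ satisfies one of the conditions
$$\text{(A)}\quad\int_E K^+\,dA<\infty,\qquad\qquad\text{(B)}\quad\inf_E K>-\infty$$
(Theorem 2). Here $K^\pm=\max(\pm K,0)$. Condition (A) covers all surfaces of finite topology with $K\le0$, hence the three theorems above and the question of [G-R]. Condition (B) allows the curvature to change sign freely. The theorem also adds something for $\mathbb H$: the Hopf differential of a harmonic diffeomorphism from $\mathbb C$ onto $\mathbb H$ can obey any prescribed superpolynomial growth bound. Polynomial growth is impossible by [H-T-T-W].

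One would like to remove the hypotheses altogether, but this cannot be done (Theorem 3). There are complete planes that are not the image of $\mathbb C$ under any harmonic diffeomorphism, on which $\int K^+$ diverges as slowly as we please. There are others on which the lower bound of $K$ tends to $-\infty$ as slowly as we please. There is also a complete surface of infinite genus with $K=-1$ that carries no parabolic entire minimal graph.

The construction runs as follows. In place of a polygon, we prescribe an entire function $F$. We ask that on each end the height be $\operatorname{Re}F(z)$ up to a bounded term, where $z$ is a conformal coordinate of the unknown graph. A fixed point argument solves a truncated version of this problem (§3). Its limits are complete graphs over domains $D\subset M$ (§4). These graphs are parabolic under (B). Under (A) they can be chosen parabolic when $F$ is very well approximated by polynomials (§5). If $D\ne M$, then $F$ has an inverse branch on a horizontal half-strip, and small perturbations of $F$ destroy all such branches (§6).

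Several ingredients come from earlier work. The theory of divergence lines is that of [M-R-R1], [M-R-R2]. Preserving conformal estimates on compact sets through an infinite iteration is the scheme of [C-R]. The auxiliary metric of §5 is used in [S] and [M-R-R2]. Prescribing $F$ amounts to prescribing a Hopf differential at infinity; harmonic embeddings with prescribed Hopf differential, into $\mathbb H$ and certain Hadamard surfaces, were constructed in [W] and [T-W]. Au, Tam and Wan used large flat regions of the Hopf differential to show that certain maps into $\mathbb H$ are not onto [A-T-W], and §6 is a statement in the converse direction.

## 2. Structure of limits of solutions

Throughout, $(M,g)$ is a smooth, connected, complete surface without boundary. A *solution* is a function $u$ with $\operatorname{div}X_u=0$, where $X_u=\nabla u/W$ and $W=(1+|\nabla u|^2)^{1/2}$. We identify the graph of $u$ with its domain, carrying the metric $g_u=g+du^2$. Gradients and norms refer to $g$ unless we say otherwise.

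The function $u$ is harmonic on its graph. Its conjugate $\psi$ is defined locally by $d\psi=\langle JX_u,\cdot\rangle$, where $J$ is the rotation by $\pi/2$. Thus $|\nabla\psi|<1$, the periods of $\psi$ are the fluxes of $X_u$, and $\Phi=u+i\psi$ is holomorphic on the graph. The Dirichlet integral of a function $\theta$ on the graph is
$$\mathcal E(\theta)=\int W\big(|\nabla\theta|^2-\langle X_u,\nabla\theta\rangle^2\big)\,dA,\qquad W=(1-|X_u|^2)^{-1/2}.\tag{1}$$
In particular $\mathcal E(u)=\int|\nabla u|^2/W\,dA$. For a smooth compact domain $\Omega$ on which $u$ is defined,
$$W\le1+\frac{|\nabla u|^2}{W},\qquad\int_{\Omega\cap\{a<u<b\}}\frac{|\nabla u|^2}{W}\,dA\le(b-a)\,|\partial\Omega|.\tag{2}$$
The second inequality follows by testing the equation with a truncation of $u$.

We use three known results.

**Existence Theorem** [M-R-R1]**.** *On a smooth compact domain with strictly convex boundary, the Dirichlet problem has a solution for all continuous boundary values.*

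**Gradient Estimate** [Sp], [R-S-S]**.** *A bounded family of solutions has locally bounded gradients. If $M$ has bounded curvature and positive injectivity radius, a solution on $M$ with $|u|\le A$ satisfies $|\nabla u|\le C(M,A)$.*

**Convergence Theorem** [M-R-R2, §4]**.** *The fields $X_u$ of the solutions on a fixed open set are locally equicontinuous. Suppose that $X_{u_j}\to X$ locally uniformly. Let $D$ be a component of $\{|X|<1\}$ and let $o\in D$. Then $u_j-u_j(o)$ converges smoothly on compact subsets of $D$ to a solution $u$. Through each point where $|X|=1$ passes a geodesic along which $X$ is a unit normal.*

By a *half-strip* we mean a set $\{\tau\in\mathbb C:\ \pm\operatorname{Re}\tau>a,\ |\operatorname{Im}\tau-b|<\delta\}$.

**Half-Strip Lemma.** *In the Convergence Theorem, suppose that each compact subset of $M$ lies in the domain of $u_j$ for large $j$. Let $p\in\partial D$.*

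*i) $|u(q)|\to\infty$ as $q\in D$ tends to $p$. Hence the graph of $u$ is proper in $M\times\mathbb R$, and complete.*

*ii) Every neighborhood of $p$ contains an open subset of $D$ that $\Phi$ maps bijectively onto a half-strip.*

**Proof:** Let $B$ be a compact neighborhood of $p$. Minimal graphs are stable, so those of the $u_j$ have uniformly bounded second fundamental form over a neighborhood of $B$ [R-S-T]. The function $1/W$ is a positive Jacobi field. By Harnack's inequality there are $\delta$ and $C$ such that $W$ varies by at most a factor $C$ on each intrinsic disk of radius $2\delta$ centered over $B$.

If the center lies over a given $q\in D\cap B$, these disks therefore project into a fixed compact subset of $D$ for large $j$. So in the graph of $u$, the disks of radius $\delta$ centered over $B$ are relatively compact and have uniformly bounded geometry. By (2) for the $u_j$, the graph of $u$ has finite area in every compact subset of $M\times\mathbb R$. Hence its part in $B\times[-T,T]$ is covered by finitely many of these disks, and is compact. This proves *i*.

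Near $p$, the closed form $\langle JX,\cdot\rangle$ has a $C^1$ primitive $\psi$, and $d\psi\neq0$. Choose $C^1$ coordinates $(x,\psi)$ with $dx(X)>0$ on a small box centered at $p$. The field $X$ is tangent to the horizontal segments $\psi=\text{const}$. The geodesic $\gamma$ through $p$ normal to $X$ is transverse to them, and we may assume that it meets all of them.

Take a short open vertical segment with closure in $D$, and follow the horizontals from it toward $\gamma$ until they first leave $D$. Along each of them $u$ is strictly monotone, and it is unbounded by *i*. Thus $\Phi$ is injective on the open set swept out, and its image contains a half-strip. ∎

## 3. A Dirichlet problem with unknown boundary values

In §§3–6, $M$ is non-compact and has finite topology. Write $M=M_0\cup E_1\cup\dots\cup E_m$, where $M_0$ is a smooth compact connected domain and the $E_i$ are annular ends. On each end choose a conformal coordinate $w$, so that
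$$E_i=\{1\le|w|<R_i\},\qquad g=\sigma^2|dw|^2,\qquad R_i\le\infty .$$
The end is oriented by $w$. Fix $o\in M_0$ and $1<R_0<R_*<\min R_i$. Put
$$N=M_0\cup\{|w|\le R_0\},\qquad N'=M_0\cup\{|w|<R_*\}.$$

**Definition 1.** *A modification of $M$ is a surface $M'=M_0\cup E_1'\cup\dots\cup E_m'$, where $E_i'=\{1\le|w|<R_i'\}$ and $R_*<R_i'\le R_i$, with a complete conformal metric $g'\ge g$ that equals $g$ on $N'$. It is a funnel modification if on each end $R_i'<\infty$ and*
$$g'=h^2\,\frac{dx^2+dy^2}{x^2},\qquad x=\log(R_i'/|w|),\quad y=\arg w,$$
*with $h$ smooth and positive up to $x=0$. We write $M^j\to M$ if each compact subset of $M$ lies in $\{g_j=g\}$ for large $j$.*

The curvature of a funnel modification tends to $-1/h^2$ at $x=0$. Its injectivity radius is positive, and the circles $x=\varepsilon$ are strictly convex for small $\varepsilon$.

There are funnel modifications $M^j\to M$ with
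$$K_j\,dA_j\le K\,dA.\tag{3}$$
To obtain them, take $R_i'<R_i$ and multiply $g$ by $e^{2\eta(x)}$, where $\eta\ge0$ is a convex smoothing of $\max(0,\log(\varepsilon/x))$. Then let $R_i'\to R_i$ and $\varepsilon\to0$.

**Definition 2.** *Let $F$ be entire and $r>0$. An $(F,r)$-solution on a modification $M'$ is a solution $u$ on all of $M'$ such that:*

1. *$u(o)=0$, $|\nabla u|\le1$ on $N$, and the flux of $X_u$ across each $\partial E_i$ is zero;*
2. *for each $i$ there is a holomorphic diffeomorphism $z$ from the graph over $E_i'$ onto an annulus $\{\rho_i\le|z|<r\}$, and $u-\operatorname{Re}F(z)$ tends to a constant as $|z|\to r$.*

**Theorem 1.** *There is an integer $k\ge1$ with the following property. If the entire function $F$ vanishes to order at least $k$ at $0$, and $r>0$, then every funnel modification of $M$ carries an $(F,r)$-solution.*

The proof needs three lemmas. On a given end we write $\rho=\rho_i$, $\zeta=z/\rho$ and $s=r/\rho$. The flux is zero, so $\psi$ is single-valued on the end. We normalize it to vanish at $w=1$.

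**Lemma 1.** *There are $C,\delta>0$, depending only on the geometry of $N$, with the following property. For any $(F,r)$-solution and any end, write $F=\sum a_nz^n$ and $\Phi=\sum_{n\in\mathbb Z}c_n\zeta^n$. Then, for $n\geq 1$,*
$$|c_n|\le C(1+\delta)^{-n},\qquad|c_0|,\,|c_{-n}|\le C,\qquad a_n\rho^n=c_n+\overline{c_{-n}}\,s^{-2n}.\tag{4}$$

**Proof:** On the collar $N\cap E_i$ we have $g\le g_u\le2g$, so the modulus of its image under $\zeta$ is bounded below. By Grötzsch's modulus theorem [L-V], this image contains a fixed annulus $\{1\le|\zeta|\le1+\delta\}$. On the collar $\Phi$ is uniformly bounded, since $|\nabla u|$ and $|\nabla\psi|$ are at most $1$. Cauchy's inequalities give the bounds.

The $n$-th Fourier coefficient of $2\operatorname{Re}(\Phi-F(\rho\zeta))$ on $|\zeta|=t$ is $(c_n-a_n\rho^n)t^n+\overline{c_{-n}}\,t^{-n}$. It tends to $0$ as $t\to s$, which gives the identity. ∎

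**Lemma 2.** *There is an integer $k\geq 1$ such that, if $F$ vanishes to order at least $k$ at $0$, every $(F,r)$-solution on any modification satisfies $\max_N|\nabla u|<1$.*

**Proof:** By the divergence theorem,
$$\int_{M_0}\frac{|\nabla u|^2}{W}\,dA=\sum_{\rm ends}\int_{|\zeta|=1}u\,d\psi=\pi\sum_{\rm ends}\ \sum_{n\ge1}n\big(|c_n|^2-|c_{-n}|^2\big).$$
If $a_n=0$, then (4) gives $|c_n|\le|c_{-n}|$. So the integral is at most $\pi mC^2\sum_{n\ge k}n(1+\delta)^{-2n}$, which tends to $0$ as $k\to\infty$.

If the lemma were false, we would have solutions $u_j$ on $N'$ with $\max_N|\nabla u_j|=1$ for which this integral tends to $0$. By the Convergence Theorem, a subsequence converges smoothly on a connected neighborhood of $N$. The limit is harmonic on its graph and constant on $M_0$, hence constant. This contradicts $\max_N|\nabla u_j|=1$. ∎

Now fix a funnel modification $M'$. Let $\Gamma$ be the union of its $m$ circles $\{x=0\}$, and give $C^0(\Gamma)$ the supremum norm.

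**Lemma 3.** *For $b\in C^0(\Gamma)$ there is a unique solution $u_b$ on $M'$, continuous up to $\Gamma$, such that $u_b(o)=0$, the flux across each $\partial E_i$ is zero, and $u_b-b$ is constant on each circle of $\Gamma$. Moreover $|u_b|\le2m\|b\|$, and $b\mapsto u_b$ is continuous into $C^\infty_{\rm loc}(M')$.*

**Proof:** We first find the solution $v_b$ equal to $b$ on $\Gamma$. Put $\lambda=h/x$. In euclidean derivatives the equation reads
$$Q(v)=(\lambda^2+|Dv|^2)\Delta v-D^2v(Dv,Dv)+|Dv|^2\langle Dv,D\log\lambda\rangle=0 .$$
Let $b$ be smooth, $A\ge1$ and $v=b(y)+A\sqrt x$, and put $p=v_x$. There is $x_0>0$, independent of $A$, such that for $x\le x_0$ we have $\langle Dv,D\log\lambda\rangle\le-p/(2x)$ and
$$Q(v)\le(\lambda^2+p^2)\Big(b''-\frac p{2x}\Big)<0 .$$
Likewise $b-A\sqrt x$ is a subsolution.

Solve the Dirichlet problem with data $b(y)$ on the compact domain bounded by the circles $x=\varepsilon$. If $A\sqrt{x_0}\ge2\|b\|$, the solution lies between $b-A\sqrt x$ and $b+A\sqrt x$ for $x\le x_0$. Letting $\varepsilon\to0$ gives $v_b$. The maximum principle gives $|v_b-v_{b'}|\le\|b-b'\|$, so $v_b$ exists for every continuous $b$ and depends continuously on it.

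Next let $v,v'$ be solutions with zero fluxes, continuous up to $\Gamma$. We claim that the circles of $\Gamma$ cannot be split into two non-empty families, with $v-v'>t$ on one and $v-v'<t$ on the other. Otherwise we could take $t$ to be a regular value. The curve $\{v-v'=t\}$ would be compact and non-empty, with $\langle X_v-X_{v'},\nabla(v-v')\rangle>0$ along it. But the flux of $X_v-X_{v'}$ across it is zero by the divergence theorem.

The claim gives uniqueness. Now regard $c\in\mathbb R^m$ as a locally constant function on $\Gamma$, and suppose that $v_{tb+c}$ has zero fluxes for some $t\in[0,1]$. The claim with $v'=0$ shows that the intervals $[c_i-\|b\|,c_i+\|b\|]$ have connected union. This bounds the differences $c_i-c_j$, and shows that the oscillation of $v_{tb+c}$ is at most $2m\|b\|$.

Let $H=\{c\in\mathbb R^m:\sum c_i=0\}$. The fluxes of $v_{tb+c}$ define a homotopy of maps $H\to H$, which by the above has no zero outside a fixed ball. At $t=0$ the map is odd, so its degree is odd by Borsuk's theorem. Hence it has a zero at $t=1$; for $m=1$ there is nothing to prove. Subtracting a constant gives $u_b$. Continuity follows from uniqueness and the bound on $c$. ∎

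**Proof of Theorem 1:** Take $k$ from Lemma 2. By Lemma 3 and the Gradient Estimate, the gradient of $u_b$ for $g'$ is bounded on $M'$ in terms of $\|b\|$. So the graph over $E_i'$ is quasiconformal to $E_i'$, with dilatation bounded in terms of $\|b\|$.

Let $z_b$ be the holomorphic diffeomorphism of this graph onto an annulus $\{\rho\le|z|<r\}$ that is positive at $w=1$. As functions of $w$, the maps $z_b$ extend to the closed annulus. For $b$ in a bounded set they form a relatively compact family for uniform convergence [L-V]. If $b_n\to b$, the Beltrami coefficients of $z_{b_n}$ converge pointwise to that of $z_b$, so $z_{b_n}\to z_b$. Therefore
$$T(b)=\operatorname{Re}F(z_b)\big|_\Gamma$$
is a continuous compact map of $C^0(\Gamma)$ into itself, and $\|T(b)\|\le A=\max_{|z|=r}|F|$.

The set $\mathcal O=\{b:\|b\|<A+1,\ \max_N|\nabla u_b|<1\}$ is open and contains $0$. Suppose $b=tT(b)$ with $b\in\partial\mathcal O$ and $t\in[0,1]$. Then $u_b$ is a $(tF,r)$-solution with $\max_N|\nabla u_b|=1$, contrary to Lemma 2. By the Leray–Schauder theorem, $T$ has a fixed point $b\in\mathcal O$, and $u_b$ is the required solution. ∎

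## 4. Limit graphs

Fix $k$ as in Theorem 1. Let $\mathcal F$ be the space of entire functions of the form $z^k+a_{k+1}z^{k+1}+\cdots$. Let $\mathcal X$ be the space of continuous vector fields on $M$ with $|X|\le1$. Both carry the metrizable topology of locally uniform convergence.

**Definition 3.** *Let $F\in\mathcal F$. A field $X\in\mathcal X$ is an $F$-limit on $M$ if $X=\lim X_{u_j}$, where $u_j$ is an $(F_j,r_j)$-solution on a modification $M^j$, and $M^j\to M$, $F_j\to F$ in $\mathcal F$, $r_j\to\infty$. We denote by $D$ the component of $\{|X|<1\}$ containing $N$, and by $u=\lim u_j$ the solution on $D$.*

**Remark 1:** A modification of a modification of $M$ is a modification of $M$. So equicontinuity and a diagonal argument give the following. If $M^j\to M$ (possibly with $M^j=M$), $F_j\to F$, and $X^j$ is an $F_j$-limit on $M^j$, then a subsequence of the $X^j$ converges to an $F$-limit on $M$. Along this subsequence, each compact subset of $D$ eventually lies in $D^j$. Hence on each end
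$$\int_{D\cap E}K^-\,dA\le\liminf\int_{D^j\cap E}K_j^-\,dA_j .$$

In the next two lemmas $X$ is an $F$-limit, and $E=\{1\le|w|<R\}$ is one of the ends.

**Lemma 4.** *The graph over $D\cap E$ is an annulus. It has an injective holomorphic map $\zeta$ onto a set $V\subset\{|\zeta|\ge1\}$, taking $\partial E$ onto the unit circle, such that*
$$\Phi=F(\rho\zeta)+G(\zeta).\tag{5}$$
*Here $\rho\ge0$, and $G$ is bounded and holomorphic on $\{|\zeta|>1\}$. The annulus is parabolic if and only if $V=\{|\zeta|\ge1\}$.*

**Proof:** Consider a compact region of $E$ whose boundary lies in $D$. The $u_j$ are bounded on it by the maximum principle, so it lies in $D$ by the Gradient Estimate. Thus $(D\cap E)\cup\{|w|<1\}$ is a simply connected domain, and $D\cap E$ is an annulus.

By (4) with $n=k$, the numbers $\rho_j$ are bounded, so $s_j\to\infty$. We may assume $\rho_j\to\rho$.

The functions $\log|\zeta_j|$ are non-negative and harmonic for $g_{u_j}$. They vanish on $\partial E$ and have flux $2\pi$ across it. They are also locally bounded on $D\cap E$. Indeed, otherwise we could divide them by their values at an interior point. Harnack's inequality would then give a positive harmonic limit that vanishes on $\partial E$ and has zero flux, contrary to Hopf's lemma.

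So a subsequence of the $\zeta_j$ converges smoothly on compact subsets of $D\cap E$ to a non-constant holomorphic map $\zeta$. It is injective by Hurwitz's theorem and, on $\partial E$, by Hopf's lemma. The Laurent coefficients of $\Phi_j$ are integrals over $\partial E$, so they converge to those of $\Phi$. In the limit, (4) gives $c_n=a_n\rho^n$ for $n\ge1$ and $|c_n|\le C$ for $n\le0$. This proves (5) near $\partial E$, where $\Phi$ is bounded, and then on all of $D\cap E$ by analytic continuation.

Finally, the annulus $V$ has infinite modulus exactly when its outer complementary component is the point $\infty$. ∎

We will never need to exclude the case $\rho=0$.

**Lemma 5.** *If $E$ satisfies (B), the graph over $D\cap E$ is parabolic.*

**Proof:** There are two cases.

**Case 1.** Suppose $R<\infty$. Extend $g$ from $E$ to a smooth conformal metric on $\{|w|<R\}$. This metric is complete and its curvature is bounded below. Yau's Schwarz lemma [Y] therefore gives $\sigma\ge c/(R-|w|)$ for some $c>0$.

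Let $f_j=w\circ\zeta_j^{-1}$, defined on $\{1<|\zeta|<s_j\}$, and write $g_j=\sigma_j^2|dw|^2$. Since $\zeta_j$ is conformal on the graph,
$$\sigma_j(f_j)^2\,\partial f_j\,\overline{\bar\partial f_j}=-\tfrac14\Phi_j'(\zeta)^2 .$$
By (4),
$$\Phi_j=F_j(\rho_j\zeta)+c_0+\sum_{n\ge1}\big(c_{-n}\zeta^{-n}-\overline{c_{-n}}\,s_j^{-2n}\zeta^n\big),$$
with uniformly bounded coefficients. So the $\Phi_j'$ are locally bounded on $\{|\zeta|>1\}$. Since $|\bar\partial f_j|\le|\partial f_j|$ and $\sigma_j\ge\sigma$, on each compact subset we have, for large $j$,
$$|\bar\partial f_j|\le C\,(R-|f_j|).$$
By the Cauchy–Pompeiu formula the $f_j$ are locally equicontinuous. A subsequence converges to a continuous map $f:\{|\zeta|>1\}\to\{1\le|w|\le R\}$. This map satisfies the same inequalities, and equals $w\circ\zeta^{-1}$ on the interior of $V$.

Suppose $|f(\zeta_0)|=R$. Then $|\bar\partial f|\le C|f-f(\zeta_0)|$ near $\zeta_0$. By the similarity principle [A-I-M], $f-f(\zeta_0)=e^\beta H$ there, with $\beta$ continuous and $H$ holomorphic. If $H\not\equiv0$, then $\zeta_0$ is an isolated zero of positive index. The image of $f$ then contains a neighborhood of $f(\zeta_0)$, which contradicts $|f|\le R$. So $\{|f|=R\}$ is open and closed. It misses $V$, hence it is empty, and $f$ takes its values in $E$.

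If $V$ had a boundary point $\zeta_0$ with $|\zeta_0|>1$, then $f(\zeta_0)$ would be a point of $\partial D$. By (5), $u$ stays bounded as $\zeta\to\zeta_0$ in $V$. This contradicts the Half-Strip Lemma. Hence $V=\{|\zeta|\ge1\}$.

**Case 2.** Suppose $R=\infty$. The function $t=\log|w|$ is positive and harmonic, so $|\nabla t|\le Ct$ away from $\partial E$ by the Cheng–Yau estimate [C-Y]. The functions $\eta_n=\min(1,(2-t/n)^+)$ therefore satisfy $|\nabla\eta_n|\le2C$ for large $n$, and $\int|\nabla\eta_n|^2=2\pi/n$.

Fix $T>1$ and put $\chi=(1-\log|\zeta|/\log T)^+$. By (5), $u$ is bounded and has finite Dirichlet integral on $\{|\zeta|\le T\}$. So $\chi\eta_n$ has compact support in $D\cap E$, by the Half-Strip Lemma, and it equals $1$ on $\partial E$. By (1) and (2),
$$\mathcal E(\chi\eta_n)\le\frac{4\pi}{\log T}+\frac{4\pi}n+8C^2\int_{\{|\zeta|\le T,\ t\ge n\}}\frac{|\nabla u|^2}W\,dA .$$
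Let $n\to\infty$ and then $T\to\infty$. The right side tends to zero, so the annulus is parabolic. ∎

## 5. Conformal type

We come to the main result. Call a non-decreasing function $\Lambda:[1,\infty)\to(0,\infty)$ *superpolynomial* if $\Lambda(t)/t^n\to\infty$ for every $n$.

**Theorem 2.** *Let $M$ be a complete surface of finite topology, each of whose ends satisfies (A) or (B). Then there is an entire minimal graph in $M\times\mathbb R$ that is conformally a closed surface with finitely many punctures. Its projection is a harmonic diffeomorphism onto $M$.*

*Given a superpolynomial $\Lambda$, the graph can be chosen so that its height is $O(\Lambda(|z|))$ in some conformal coordinate $z\to\infty$ at each puncture.*

For compact $M$ we take $u=0$. Otherwise the theorem rests on two propositions, whose proofs we postpone. For a polynomial $F\in\mathcal F$, let $\mathcal S(F)$ be the set of $F$-limits such that $\int_{D\cap E}K^-\,dA<\infty$ for every end $E$ satisfying (A).

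**Proposition 1.** *Let $M$ be as in Theorem 2, and let $F\in\mathcal F$ be a polynomial.*

*i) $\mathcal S(F)$ is not empty.*

*ii) For each element of $\mathcal S(F)$, the graph over $D$ is parabolic.*

*iii) Let $F_j\to F$ be polynomials of bounded degree in $\mathcal F$, and let $X^j\in\mathcal S(F_j)$. Then a subsequence of the $X^j$ converges to an element of $\mathcal S(F)$.*

**Proposition 2.** *There are closed subsets $\mathcal A_1,\mathcal A_2,\dots$ of $\mathcal F$ with the following properties.*

*i) For each polynomial $P\in\mathcal F$ of degree $d$ and each $n$, there are arbitrarily small $\varepsilon\in\mathbb C\setminus\{0\}$ with $P+\varepsilon z^{d+1}\notin\mathcal A_n$.*

*ii) If $F\in\mathcal F$ lies in no $\mathcal A_n$, then $D=M$ for every $F$-limit.*

**Proof of Theorem 2:** For $X\in\mathcal X$, consider the Lipschitz functions $\theta$ that equal $1$ on $M_0$ and have compact support in $\{|X|<1\}$. Let $\operatorname{cap}X$ be the infimum over these functions of the integral (1), with $X$ in place of $X_u$. Then $\operatorname{cap}$ is upper semicontinuous on $\mathcal X$. For an $F$-limit it vanishes exactly when the graph over $D$ is parabolic.

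Start with $F_0=z^k$, $\mathcal V_0=\mathcal F$ and $\mathcal U_0=\mathcal X$. We construct polynomials $F_n=F_{n-1}+\varepsilon_nz^{k+n}$ with $\varepsilon_n\ne0$, and open sets $\mathcal V_n\ni F_n$ and $\mathcal U_n\supset\mathcal S(F_n)$, such that:

- $\overline{\mathcal V_n}\subset\mathcal V_{n-1}\setminus\mathcal A_n$;
- $\overline{\mathcal U_n}\subset\mathcal U_{n-1}\cap\{\operatorname{cap}<1/n\}$;
- $|\varepsilon_n|\,t^{k+n}\le2^{-n}\Lambda(t)$ for all $t\ge1$.

Suppose this is done up to $n-1$. For all small $\varepsilon_n$, the last condition holds and $F_n\in\mathcal V_{n-1}$. Also $\mathcal S(F_n)\subset\mathcal U_{n-1}$, by Proposition 1 *iii*. By Proposition 2 *i* we can choose such an $\varepsilon_n$ with $F_n\notin\mathcal A_n$, and this gives $\mathcal V_n$. By Proposition 1, $\mathcal S(F_n)$ is compact and $\operatorname{cap}$ vanishes on it, and this gives $\mathcal U_n$.

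The $F_n$ converge to some $F\in\mathcal F$ with $F(z)=O(\Lambda(|z|))$. This $F$ lies in every $\overline{\mathcal V_n}$, hence in no $\mathcal A_n$. Choose $X^n\in\mathcal S(F_n)$. By Remark 1 a subsequence converges to an $F$-limit $X$. It lies in every $\overline{\mathcal U_n}$, so $\operatorname{cap}X=0$. By Proposition 2 *ii*, $D=M$.

Thus the graph of $u$ is entire and parabolic, and each of its ends is a punctured disk. The growth bound follows from (5), with $z=\rho\zeta$ if $\rho>0$ and $z=\zeta$ otherwise. ∎

**Remark 2:** When $M$ is a plane the graph is conformally $\mathbb C$. After scaling the global coordinate $z$, we have $u=O(\Lambda(|z|))$. The Hopf differential of the projection is $-(u_z)^2dz^2$, and $(u_z)^2=O(\Lambda(2|z|)^2)$. Since $\Lambda$ is arbitrary, the Hopf differential can obey any superpolynomial bound. In particular it can have order zero.

We now prepare the proof of Proposition 1. On the graph of a solution consider the metric $\hat g=(1+1/W)^2g_u$. Where $\nabla u\ne0$, use $(u,\psi)$ as coordinates and define $\omega>0$ by $\tanh\omega=1/W$. Then
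$$g_u=\cosh^2\!\omega\,|d\Phi|^2,\qquad g=\sinh^2\!\omega\,du^2+\cosh^2\!\omega\,d\psi^2,\qquad\hat g=e^{2\omega}|d\Phi|^2 .$$
Both $g$ and $\hat g$ have curvature form $-(\omega_{uu}+\omega_{\psi\psi})\,du\,d\psi$. Hence $\hat K\,d\hat A=K\,dA$. This identity extends to the critical points of $u$ by continuity, and it is trivial when $u$ is constant.

Consider an $F$-limit whose graph is parabolic over $D\cap E$. Write $\hat g=e^{2v}|d\zeta|^2$ on $\{|\zeta|\ge1\}$, and let $\mu(t)$ be the mean of $v$ on $|\zeta|=e^t$. The Gauss–Bonnet formula gives
$$2\pi(\mu'(t)+1)=C_E-\int_{\{1\le|\zeta|\le e^t\}}K\,dA,\tag{6}$$
where $C_E$ is the total geodesic curvature of $\partial E$ for $\hat g$. Since $|\nabla u|\le1$ on $N$, interior estimates give $|C_E|\le C_0$, with $C_0$ depending only on the geometry of $N$.

**Lemma 6.** *Let $F\in\mathcal F$ be a polynomial of degree $d$, and let $E$ satisfy (A). Consider an $F$-limit with $\int_{D\cap E}K^-\,dA<\infty$. Then the graph over $D\cap E$ is parabolic. If moreover $E\not\subset D$, then*
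$$\int_{D\cap E}K^-\,dA\le\int_EK^+\,dA+2\pi d+C_0 .\tag{7}$$

**Proof:** The metric $\hat g\ge g_u$ is complete and has finite total curvature on $D\cap E$. Parabolicity follows from Huber's theorem [Hu].

Suppose $E\not\subset D$. Then $u$ is unbounded on $D\cap E$, so by (5) $\rho>0$ and $\Phi$ has a pole of order $d$ at $\zeta=\infty$. Write $\zeta=e^{t+i\vartheta}$. For large $t$, the function $\omega=v-\log|\Phi'|$ is smooth and positive, and its Laplacian is integrable. By (6), the derivative of its mean in $\vartheta$ tends to the finite limit
$$\alpha=\lim_{t\to\infty}\mu'(t)-(d-1).$$
We show that $\alpha=0$. Then (6) gives (7).

Put $\omega_l(t,\vartheta)=\omega(t+l,\vartheta)/l$. These functions are positive, their means on circles tend to $\alpha$, and their Laplacians tend to $0$ in $L^1_{\rm loc}$. On a compact piece of the cylinder, write $\omega_l$ as the sum of a potential and a harmonic function. The potential tends to $0$ in $W^{1,1}$, and the harmonic part is bounded in $L^1$. So a subsequence converges in $W^{1,1}_{\rm loc}$ to a non-negative harmonic function on $\mathbb R\times S^1$, which must be the constant $\alpha$. By Fubini's theorem there are circles $t=t_l\to\infty$ on which $\omega/t_l\to\alpha$ uniformly.

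Now take a path in $D\cap E$ that ends at a point of $\partial D$. Along it $\zeta\to\infty$, so it meets all but finitely many of these circles. Along it we also have $|X|\to1$, that is, $\omega\to0$. Hence $\alpha=0$. ∎

**Lemma 7.** *Let $F\in\mathcal F$ be a polynomial. Every $F$-limit on a funnel modification has $\int_{D\cap E}K^-\,dA<\infty$ on each end $E$.*

**Proof:** Here $K$ and $dA$ refer to the modification. The argument is of Keller–Osserman type. The end satisfies (B), so by Lemma 5 $\mu(t)$ is defined for all $t\ge0$. We also have $-K\ge c-\beta$ on $E$, where $c>0$ is a constant and $\beta\ge0$ is integrable.

Suppose the integral is infinite. Then $\mu'(t)\to\infty$ by (6). Write $g_u=\lambda^2|d\zeta|^2$. Then $e^v=(1+1/W)\lambda$ and $|\Phi'|^2=(1-1/W^2)\lambda^2$. So the density of $dA$ satisfies
$$\lambda^2/W\ge\tfrac14\big(e^{2v}-|\Phi'|^2\big).$$
By (5), $\Phi'$ grows polynomially, whereas $\mu(t)/t\to\infty$. Jensen's inequality and (6) therefore give, for some $c'>0$, all large $t_0$ and all $t\ge t_0$,
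$$\mu'(t)\ge y(t):=1+c'\int_{t_0}^te^{2\mu}.$$
Then $y''=2\mu'y'\ge2yy'$. If $t_0$ is so large that $y'(t_0)\ge1$, it follows that $y'\ge y^2$. So $y$ blows up in finite time, a contradiction. ∎

**Proof of Proposition 1:** Part *ii* follows from Lemmas 5 and 6.

For *iii*, let $E$ satisfy (A). For each $j$, either (7) holds, or $E\subset D^j$ and $\int_EK^-\,dA$ is finite. So the integrals $\int_{D^j\cap E}K^-\,dA$ are bounded, and Remark 1 applies.

For *i*, take funnel modifications $M^j\to M$ satisfying (3). On $M^j$, Theorem 1 gives $(F,r)$-solutions for all $r$. Letting $r\to\infty$ along a subsequence, we obtain an $F$-limit $X^j$ on $M^j$. Each end of $M^j$ satisfies (A) and has infinite total curvature. So by Lemma 7 it is not contained in $D^j$, and Lemma 6 on $M^j$ gives (7). Using (3), we get
$$\int_{D^j\cap E}K_j^-\,dA_j\le\int_EK^+\,dA+2\pi d+C_0 .$$
The constant $C_0$ does not depend on $j$. By Remark 1, a subsequence of the $X^j$ converges to an element of $\mathcal S(F)$. ∎

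## 6. Removing the half-strips

**Proof of Proposition 2:** Choose $a\in\mathbb Q+i\mathbb Q$, a rational $\delta>0$ and a sign. Put
$$S=\{\pm\operatorname{Re}\tau>-\delta,\ |\operatorname{Im}\tau|<\delta\}.$$
Let $\mathcal A$ be the set of those $F\in\mathcal F$ for which there is a holomorphic $h:S\to\mathbb C$ with
$$h(0)=a,\qquad F(h(\tau))=F(a)+\tau .$$
Such an $h$ is injective and unique. We enumerate these countably many sets as $\mathcal A_1,\mathcal A_2,\dots$. If $F$ has a holomorphic right inverse on some half-strip, the image of that inverse contains a rational point, so $F$ lies in some $\mathcal A_n$.

Each $\mathcal A$ is closed. Indeed, let $F_j\in\mathcal A$ tend to $F$, with corresponding maps $h_j$. If $|h_j'(0)|$ were unbounded, Koebe's one-quarter theorem would give $|F_j-F_j(a)|<\delta$ on arbitrarily large disks centered at $a$. Then $F$ would be constant, which is impossible in $\mathcal F$. So the univalent functions $h_j$ are locally bounded on $S$, and any limit of them shows that $F\in\mathcal A$.

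To prove *i*, put $P_\varepsilon=P+\varepsilon z^{d+1}$, and suppose that $P_\varepsilon\in\mathcal A$ whenever $0<|\varepsilon|\le\varepsilon_0$. Then $P\in\mathcal A$ as well. By the preceding paragraph and uniqueness, the corresponding maps $h_\varepsilon$ depend continuously on $\varepsilon$. For $\tau$ near $0$, $h_\varepsilon(\tau)$ is holomorphic in $\varepsilon$ on the closed disk, by the implicit function theorem. Therefore
$$h_0(\tau)=\frac1{2\pi}\int_0^{2\pi}h_{\varepsilon_0e^{i\vartheta}}(\tau)\,d\vartheta$$
for $\tau$ near $0$, and hence on all of $S$. As $\tau\to\infty$, the right side is $O(|\tau|^{1/(d+1)})$. But $P$ has degree $d$, so $|h_0(\tau)|\ge c|\tau|^{1/d}$ for large $\tau$. This contradiction proves *i*.

To prove *ii*, suppose that an $F$-limit has $D\ne M$. Then $\partial D$ meets the interior of some end. By the Half-Strip Lemma and (5), there are a half-strip $S$ and a holomorphic map $h:S\to V$ with
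$$F(\rho h(\tau))+G(h(\tau))=\tau .$$
Since $G$ is bounded, $\rho>0$ and $h(\tau)\to\infty$ as $\tau\to\infty$. Hence
$$F(\rho h(\tau))+G(\infty)=\tau+o(1).$$
By Rouché's theorem, the left side has a holomorphic right inverse on a smaller half-strip. So $F$ has a holomorphic right inverse on a half-strip, and $F$ lies in some $\mathcal A_n$. ∎

## 7. Surfaces with no parabolic entire graph

We write $B(t)$ for the ball of radius $t$ about a base point.

**Theorem 3.** *Let $\kappa:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There are complete non-parabolic surfaces $M_1,M_2,M_3$, on each of which every entire solution is constant, such that:*

1. *$M_1$ is a plane, and $\int_{B(t)}K^+\,dA\le\kappa(t)$ for all $t$;*
2. *$M_2$ is a plane, and $K\ge-\kappa(t)$ on $B(t)$ for all $t$;*
3. *$M_3$ has infinite genus and $K=-1$.*

*Moreover, there is no harmonic diffeomorphism from $\mathbb C$ onto $M_1$ or onto $M_2$.*

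**Lemma 8.** *Let $M$ be a non-parabolic plane, exhausted by smooth compact disks $\Omega_n$ with $|\partial\Omega_n|\to0$. Then every entire solution is constant, and no harmonic diffeomorphism maps $\mathbb C$ onto $M$.*

**Proof:** The first assertion follows from (2).

Let $f:\mathbb C\to M$ be a harmonic diffeomorphism with Hopf differential $\phi\,dz^2$. Then $\phi\not\equiv0$, since $f$ cannot be conformal. The form $f^*g=2\operatorname{Re}(\phi\,dz^2)+e\,|dz|^2$ is positive, so $e\ge2|\phi|$, and
$$f^*g\ge4\big(\operatorname{Re}(\sqrt\phi\,dz)\big)^2.$$

Let $I$ be a compact horizontal arc of $\phi$ without zeros, of $\phi$-length $a>0$. Since $\mathbb C$ is simply connected, no vertical trajectory meets $I$ twice, and each vertical ray either ends at a zero or leaves every compact set [St, §§14–15]. Only countably many rays end at zeros. Hence $\int_c|\operatorname{Re}(\sqrt\phi\,dz)|\ge a$ for every smooth Jordan curve $c$ surrounding $I$. This gives $|\partial\Omega_n|\ge2a$ for large $n$, a contradiction. ∎

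**Proof of Theorem 3:**

*The surface $M_1$.* Choose radii $0<d_0<a_1<b_1<c_1<d_1<a_2<\cdots$ tending to $1$, with $b_j^2<a_jc_j$. On the unit disk put
$$q_j(z)=\frac{(1+|z/a_j|^{2n_j})^{1/2}\,(1+|z/c_j|^{2n_j})^{1/2}}{|1-(z/b_j)^{2n_j}|}.$$
As $n_j\to\infty$, $\log q_j\to0$ smoothly on $|z|\le d_{j-1}$. Also $q_j\to\infty$ on compact subsets of $a_j<|z|<b_j$, and $q_j\to0$ on $|z|=d_j$. So we can choose the $n_j$ inductively in such a way that, with $\sigma=\prod q_j$:

- $\log\sigma$ is smooth and subharmonic off the discrete set of poles $p_1,p_2,\dots$ of the $q_j$;
- $\log\sigma+\log|z-p_l|$ is smooth and subharmonic near $p_l$;
- for the metric $\sigma^2|dz|^2$, a closed round annulus inside each $a_j<|z|<b_j$ has width at least $1$, and the lengths of the circles $|z|=d_j$ tend to $0$.

In a small disk about $p_l$, replace the term $\log|z-p_l|$ by a smooth radial subharmonic function that agrees with it near the boundary. This gives a smooth complete conformal metric on the unit disk, to which Lemma 8 applies. Its positive curvature lies in the small disks, each contributing at most $2\pi$. As the $l$-th disk shrinks, its distance from the origin tends to infinity. So we can make this distance larger than a number $t_l$ with $\kappa(t_l)\ge2\pi l$. Then $\int_{B(t)}K^+\,dA\le\kappa(t)$.

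*The surface $M_2$.* For $n\ge2$ put $f_n(t)=n^{-1}\cosh(n^3(t-t_n))$. Choose the $t_n$ so large that $t_{n+1}>4t_n$, $\kappa(t_n/2)\ge2n^6$, and $f_n>\sinh t$ outside $(t_n/2,2t_n)$. The function $\min(\sinh t,f_2,f_3,\dots)$ has concave corners. Round them off to get a smooth function $f$ that is at least half of this minimum and satisfies $f''\le2n^6f$ on $(t_n/2,2t_n)$.

The metric $dt^2+f^2d\vartheta^2$ has $K=-f''/f\ge-\kappa(t)$. It is non-parabolic, because $\int_{\mathbb R} dt/f_n=\pi/n^2$ gives $\int_1^\infty dt/f<\infty$. Since $f(t_n)=1/n$, Lemma 8 applies.

*The surface $M_3$.* Define an integer-valued function $f$ on $\{0,1,2,\dots\}$ in successive stages $n=2,3,\dots$. In stage $n$ it rises by unit steps from $n^2$ to $n^8$, stays equal to $n^8$ for $n^{13}$ steps, and falls by unit steps to $(n+1)^2$. Then $\sum f(x)^{-2}<\infty$. Let $\mathcal G$ be the subgraph of $\mathbb Z^3$ spanned by the points $(x,y,z)$ with $x\ge0$ and $|y|,|z|\le f(x)$.

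This graph is transient. To see it, choose $(s,t)$ uniformly in $[0,1]^2$, and join the consecutive points $(x,\lfloor sf(x)\rfloor,\lfloor tf(x)\rfloor)$ by paths of at most three edges in $\mathcal G$. Join the origin to the first of these points. There are $O(f(x)^2)$ edges at level $x$, and each is used with probability $O(f(x)^{-2})$. So the average path is a unit flow to infinity of finite energy, and Lyons' criterion applies [L].

For each vertex of $\mathcal G$, take a copy of a fixed hyperbolic sphere with six geodesic boundary curves of length $1$. Glue these pieces along the edges of $\mathcal G$, and close each unused boundary curve with a fixed one-holed torus. The resulting surface $M_3$ has $K=-1$ and positive injectivity radius, and it is roughly isometric to $\mathcal G$. So it is non-parabolic [K]. Let $L_x$ be the union of the pieces at level $x$, with their tori, and let $\Omega_x=L_0\cup\dots\cup L_x$. Then $\partial\Omega_x\subset L_x$ and $|\partial\Omega_x|\le Cf(x)^2$.

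Suppose an entire solution $u$ takes two values $a<b$. By the maximum principle, for large $x$ the layer $L_x$ contains a point where $u\le a$ and a point where $u\ge b$. Join them in $L_x$ by a path of length at most $Cf(x)$. Fix a small $\delta>0$, and let $U_x$ be the part of the $\delta$-neighborhood of this path where $a<u<b$. Its area is at most $Cf(x)$, and each point lies in at most three of the $U_x$.

Every regular level set of $u$ between $a$ and $b$ meets the path. By the maximum principle it cannot close up inside a $\delta$-disk, so it has length at least $\delta$ in $U_x$. Put $e_x=\int_{U_x}|\nabla u|^2/W\,dA$. The coarea formula, the Cauchy–Schwarz inequality and (2) give
$$\delta^2(b-a)^2\le\Big(\int_{U_x}|\nabla u|\,dA\Big)^2\le e_x\,\big(Cf(x)+e_x\big).$$
Hence $e_x\ge c/f(x)$. Now sum over the $n^{13}$ constant steps of stage $n$, and apply (2) to the domain $\Omega_x$ at the end of that stage. We obtain $c\,n^5\le C(n+1)^4$, which is false for large $n$. ∎

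**Remark 3:** For surfaces of finite genus with infinitely many ends and curvature bounded below, we do not know whether a parabolic entire minimal graph always exists.
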